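\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{Corollary}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\title{\bf Prime factorization up to amenable equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the tensor powers of a free group factor are pairwise inequivalent under the amenable equivalence of Anantharaman-Delaroche. This follows from a factorization theorem for crossed products by products of free groups, or of discrete subgroups of $\mathrm{PU}(d,1)$, in which neither normal expectations nor finite traces are assumed. As a consequence, $L(\F_2\times\F_2)$ does not embed in any $\rm II_1$ factor that is an increasing union of free group factors. The proof combines Gaussian deformations with a Perron--Frobenius argument in a type III ultrapower.
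\end{abstract}

\section{Introduction}

A free group factor is not a tensor product of two $\rm II_1$ factors \cite{Ge98}. Ozawa \cite{Oz04} strengthened this by showing that it is solid, and other proofs were given by Peterson \cite{Pe09} and Popa \cite{Po07}. Ozawa and Popa \cite{OP04} obtained a unique factorization theorem for products of groups. Its first half counts tensor components.

\medskip\noindent
{\bf Theorem of Ozawa and Popa.} \textit{Let $\Gamma$ be a product of $m$ ICC hyperbolic groups. If a tensor product of $n$ non-amenable $\rm II_1$ factors embeds in $L\Gamma$, then $n\leq m$.}
\medskip

Versions for type III factors, and for embeddings with a faithful normal expectation, were obtained by Isono \cite{Is17} through continuous cores and by Houdayer and Isono \cite{HI17}. Drimbe and Vaes \cite{DV25} proved rigidity of tensor products up to W$^*$-correlation, an analogue of measure equivalence.

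We consider a different weakening of isomorphism, introduced by Anantharaman-Delaroche \cite{AD95}. Say that $N$ is \textit{amenably dominated} by $M$, and write $N\lesssim M$, if for some Hilbert space $H$ there are unital completely positive (ucp) maps
\[
N\xrightarrow{\ u\ }M\ot\B(H)\xrightarrow{\ v\ }N,\qquad v\circ u=\id_N .
\]
If $N\lesssim M$ and $M\lesssim N$, the algebras are \textit{amenably equivalent}, written $N\sim M$. Thus $N$ is amenable exactly when $N\lesssim\mathbb C$. The relation of \cite{AD95} corresponds to the case where $u$ is normal; see also the appendix of \cite{BMO20}. We do not require normality, but Theorem \ref{A} and Corollary \ref{B} hold for both versions (Remark \ref{normal}).

This equivalence is very coarse. A factor is equivalent to its tensor product with the hyperfinite factor and to its continuous core, so primeness, solidity, fullness and type are all lost. The invariants studied in \cite{AD95} are approximation properties, such as the Cowling--Haagerup constant, and these do not separate the tensor powers of $L\F_2$. To our knowledge the following question has been open.
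\begin{itemize}
\item Is $L\F_2\ot L\F_2$ amenably equivalent to $L\F_2$? More generally, does amenable equivalence remember the number of free group factors in a tensor product?
\end{itemize}

We show that the number is remembered. The class $\mathcal C$ below is given in Definition \ref{class}. It contains all discrete subgroups of $\mathrm{PU}(d,1)$, hence all free groups and all fundamental groups of real or complex hyperbolic manifolds. For $\Gamma=\Gamma_1\times\cdots\times\Gamma_m$ and $J\subset I:=\{1,\dots,m\}$, we write $\Gamma_J:=\prod_{i\in J}\Gamma_i$.

\begin{ThmA}\label{A}
Let $\Gamma_1,\dots,\Gamma_m\in\mathcal C$, and let $\Gamma=\Gamma_1\times\cdots\times\Gamma_m$ act on a von Neumann algebra $A$. Let $N_1,\dots,N_n$ be factors of arbitrary type such that
\[
N_1\ot\cdots\ot N_n\lesssim A\rtimes\Gamma .
\]
Then there is a partition $I=I_1\sqcup\cdots\sqcup I_n$, with empty parts allowed, such that $N_j\lesssim A\rtimes\Gamma_{I_j}$ for all $j$. In particular, if $A$ is amenable and no $N_j$ is amenable, then $n\leq m$.
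\end{ThmA}

The action is arbitrary and need not preserve a state or a trace. For $A=\mathbb C$ the converse is immediate, so the theorem describes exactly which tensor products of factors are dominated by $L\Gamma$.

\begin{CorA}\label{B}
We have $(L\F_2)^{\ot n}\lesssim(L\F_2)^{\ot m}$ if and only if $n\leq m$. If $\Gamma_1,\dots,\Gamma_m$ and $\Lambda_1,\dots,\Lambda_n$ are non-amenable ICC groups in $\mathcal C$, then
\[
L\Gamma_1\ot\cdots\ot L\Gamma_m\sim L\Lambda_1\ot\cdots\ot L\Lambda_n
\]
if and only if $m=n$ and, after reordering, $L\Gamma_i\sim L\Lambda_i$ for all $i$.
\end{CorA}

Amenable domination survives several constructions that destroy solidity. This gives statements in which the relation $\lesssim$ does not appear.

\begin{CorA}\label{C}
Let $\Gamma$ be a product of $m$ groups in $\mathcal C$. Consider the algebras $A\rtimes\Lambda$, where $\Lambda\leq\Gamma$ acts on an amenable algebra $A$. Let $\mathcal D$ be the smallest class containing them and closed under
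\begin{itemize}
\item corners, subalgebras with expectation, and co-amenable extensions;
\item tensor products with amenable algebras, and crossed products by arbitrary actions of amenable locally compact groups;
\item weak closures of increasing unions.
\end{itemize}
Then $\mathcal D$ contains no tensor product of $m+1$ non-amenable factors.

In particular, let $M$ be a $\rm II_1$ factor generated by an increasing sequence of subfactors, each an interpolated free group factor or a group measure space factor of a free group. Then $M$ does not contain two commuting non-amenable subfactors. The same holds for every $\rm II_1$ factor that is a crossed product of $L\F_n$ by an amenable group.
\end{CorA}

Gaboriau \cite{Ga02} showed, using $\ell^2$-Betti numbers, that the orbit relation of a free probability measure preserving action of $\F_2\times\F_2$ is not an increasing union of treeable relations. Corollary \ref{C} is a von Neumann algebraic version of this fact, in which the subfactors need not share a Cartan subalgebra.

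These results follow from a relative solidity theorem for states that may be singular. For a group $G$ of unitaries in a von Neumann algebra, a state is \textit{$G$-central} if it is invariant under $\mathrm{Ad}\,G$.

\begin{ThmA}\label{D}
Let $\Gamma$ be as in Theorem \ref{A}, acting in a trace preserving way on a semifinite algebra $B$. Let $G_1,G_2$ be commuting groups of unitaries in $\cM:=B\rtimes\Gamma$, and assume that $\cM$ has a $G_1G_2$-central state. Then there is a partition $I=I_1\sqcup I_2$ such that the basic construction $\langle\cM,B\rtimes\Gamma_{I_j}\rangle$ has a $G_j$-central state for $j=1,2$.
\end{ThmA}

We use the Gaussian deformations of \cite{PS12,Si11}, together with Popa's spectral gap argument and his doubling of the deformation parameter \cite{Po06,Po07}. The treatment of several groups at once follows the pattern of \cite{OP04,CSU13}. The new difficulty is that a deformation need not converge to the identity with respect to a singular state. One can work instead with almost central vectors, but then each doubling produces an error, and the number of doublings is unbounded. For property (T) subfactors of an ultrapower, Peterson \cite{Pe26} controls the intertwiners by assuming a factorial relative commutant. No such assumption is available here.

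We avoid the errors by following the norm of a Markov operator along the deformation. This norm is attained at a positive eigenvector in an ultrapower, which defines a state that is in general not tracial. We show that each of the two groups commutes with the modular translates of the other. It follows that the parameter can be doubled with no decrease in the norm at all.

Groups $\Gamma_i$ are countable. The algebras in Theorem \ref{A} and its corollaries have separable predual, and subalgebras are unital. No separability is assumed in Theorem \ref{D} or for auxiliary Hilbert spaces.

\section{Preliminaries}

\subsection{Amenable domination}

Let $u\colon N\to M$ be ucp, not necessarily normal. For any von Neumann algebra $P$ there is a unique ucp map $u\otimes\id\colon N\ot P\to M\ot P$ compatible with the normal slice maps on $P$ \cite{NT81}. By uniqueness this construction respects composition. Hence $\lesssim$ is transitive, and $N_1\ot N_2\lesssim M_1\ot M_2$ whenever $N_j\lesssim M_j$. The relation also passes to opposite algebras. We write $c(N)$ for the continuous core of $N$.

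\begin{Lem}\label{perm}
Let $N$ be a von Neumann algebra.
\begin{itemize}
\item[\rm (i)] We have $pNp\lesssim N$ for every non-zero projection $p\in N$, and $N\ot Q\sim N$ for every amenable $Q$.
\item[\rm (ii)] If there is a conditional expectation from $N$ onto $P$, then $P\lesssim N$. If $P$ is co-amenable in $N$, then $N\lesssim P$.
\item[\rm (iii)] If an amenable locally compact group $G$ acts on $N$, then $N\rtimes G\lesssim N$. Moreover $c(N)\sim N$.
\item[\rm (iv)] A factor with separable predual is amenably equivalent to a $\rm II_1$ factor.
\item[\rm (v)] If $N$ is generated by an increasing sequence of subalgebras $N_k\lesssim M_k$, then $N\lesssim\prod_kM_k$.
\end{itemize}
\end{Lem}
\begin{proof}
Statement (i) and the first half of (ii) are immediate. Co-amenability means that there is a conditional expectation from $\langle N,P\rangle$ onto $N$, and $\langle N,P\rangle$ is a corner of some $P\ot\B(H)$.

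For (iii), $N\rtimes G$ is the fixed point algebra of an action of $G$ on $N\ot\B(L^2(G))$, and an invariant mean gives a conditional expectation onto it. Applying this twice, with Takesaki duality, gives $N\lesssim c(N)\lesssim N$.

For (iv), let $R_\infty$ be the amenable $\rm III_1$ factor. Then $N\sim N\ot R_\infty\sim c(N\ot R_\infty)$, and the last algebra is a $\rm II_\infty$ factor.

For (v), take commutants on $L^2(N)$. Each $N_k'$ is a corner of an amplification of $N_k^{\rm op}$, so its identity factors as $v_ku_k$ through $M_k^{\rm op}\ot\B(H)$, for one large $H$. Put $u(x):=(u_k(x))_k$ for $x\in N'=\bigcap_kN_k'$. Let $v((y_k)_k)$ be the $\sigma$-weak limit of $v_k(y_k)$ along a free ultrafilter. This limit lies in $N'$, and $vu=\id$. Thus $N^{\rm op}\simeq N'\lesssim\prod_kM_k^{\rm op}$.
\end{proof}

\begin{Lem}\label{dilation}
If $N\lesssim M$, then there are a unital $*$-homomorphism $\pi\colon N\to M\ot\B(H)$, for some $H$, and a ucp map $\Phi\colon M\ot\B(H)\to N$ with $\Phi\pi=\id$.
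\end{Lem}
\begin{proof}
Let $\id_N=vu$ be a factorization through an amplification $M_0\subset\B(K_0)$ of $M$. Let $u=W^*\pi(\cdot)W$ be the minimal Stinespring dilation. By \cite[Theorem 1.3.1]{Ar69}, there is a normal representation $\theta\colon M_0'\to\pi(N)'$ with $\theta(y)W=Wy$. It is faithful because $W$ is an isometry. After amplifying the dilation by a large Hilbert space, we may therefore assume that $\theta(y)=y\otimes1$ on $K_0\otimes H$. Then $\pi(N)\subset M_0\ot\B(H)$ and $W^*(M_0\ot\B(H))W\subset M_0$. Put $\Phi(y):=v(W^*yW)$.
\end{proof}

\subsection{Bimodules and almost central vectors}

We use two standard inequalities in the $L^2$-space of a semifinite algebra, due to Powers--St\o rmer and Araki--Yamagami. For positive $a,b$ and arbitrary $\xi,\eta$,
\begin{equation}\label{ineq}
\|a-b\|_2^2\leq\|a^2-b^2\|_1,\qquad
\big\||\xi|-|\eta|\big\|_2^2+\big\||\xi^*|-|\eta^*|\big\|_2^2\leq2\|\xi-\eta\|_2^2 .
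\end{equation}

Let $G$ be a group of unitaries in a semifinite algebra $\cM$. An $\cM$-bimodule has \textit{almost $G$-central vectors} if it contains a net of unit vectors with $\|g\xi_\iota-\xi_\iota g\|\to0$ for all $g\in G$. By Day's convexity argument and (\ref{ineq}), $L^2(\cM)$ has such vectors if and only if $\cM$ has a $G$-central state.

For a finitely supported symmetric probability measure $\mu$ on $G$, put $T_\mu\xi:=\sum_g\mu(g)g\xi g^*$ on any bimodule. This is a self-adjoint contraction, it is a positive operator if $\mu(1)\geq1/2$, and
\begin{equation}\label{dirichlet}
\langle(1-T_\mu)\xi,\xi\rangle=\tfrac12\sum_g\mu(g)\|g\xi-\xi g\|^2 .
\end{equation}

Now let $\cM=B\rtimes\Gamma$ for a trace preserving action, with canonical unitaries $u_\gamma$. Let $p_\gamma$ be the projection of $L^2(\cM)$ onto $L^2(B)u_\gamma$. A unitary representation $(\sigma,K)$ of $\Gamma$ gives a normal embedding
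\begin{equation}\label{Delta}
\Delta_\sigma\colon\cM\to\cM\ot\B(K),\qquad
\Delta_\sigma(x)=W_\sigma(x\otimes1)W_\sigma^*,\quad W_\sigma:=\sum_\gamma p_\gamma\otimes\sigma(\gamma).
\end{equation}
It satisfies $\Delta_\sigma(bu_\gamma)=bu_\gamma\otimes\sigma(\gamma)$. Let $\cH(\sigma)$ be the bimodule $L^2(\cM)\otimes K$, with left action $\Delta_\sigma$ and with right action on the first leg.

\begin{Lem}\label{bimod}
Let $\sigma,\chi$ be unitary representations of $\Gamma$, and let $G\subset\mathcal U(\cM)$ be a group.
\begin{itemize}
\item[\rm (i)] Let $\Gamma\curvearrowright X$ preserve a $\sigma$-finite measure, with Koopman representation $\kappa_X$. If $\cM$ acts on both sides through $\Delta_\sigma$, then
\[
L^2\big(((B\ot L^\infty(X))\rtimes\Gamma)\ot\B(K)\big)\simeq\cH(\kappa_X\otimes\sigma\otimes\bar\sigma).
\]
\item[\rm (ii)] If $\cH(\sigma\otimes\chi)$ has almost $G$-central vectors, then so does $\cH(\sigma\otimes\bar\sigma)$.
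\item[\rm (iii)] If $\sigma$ is weakly contained in $\chi$ and $\cH(\sigma)$ has almost $G$-central vectors, then so does $\cH(\chi)$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) The isomorphism is $fbu_\gamma\otimes S\mapsto bu_\gamma\otimes f\otimes S\sigma(\gamma)^*$, for $f\in L^2(X)$ and $S$ a Hilbert--Schmidt operator.

(ii) The given vectors define normal states on $\cM\ot\B(K_\chi)\ot\B(K_\sigma)$ that are almost invariant in norm under $\mathrm{Ad}\,\Delta_{\chi\otimes\sigma}(G)$. We have $\Delta_{\chi\otimes\sigma}=(\Delta_\chi\otimes\id)\Delta_\sigma$. Composing the states with $\Delta_\chi\otimes\id$ thus gives almost $\Delta_\sigma(G)$-invariant normal states on $\cM\ot\B(K_\sigma)$. Take the square roots of their densities, and apply (\ref{ineq}) and (i).

(iii) For $\xi\in L^2(B)u_\beta$ and $\xi'\in L^2(B)u_\gamma$, formula (\ref{Delta}) gives
\[
\langle\Delta_\sigma(x)(\xi\otimes k),\xi'\otimes k'\rangle=\langle x\xi,\xi'\rangle\langle\sigma(\gamma\beta^{-1})k,k'\rangle\qquad(x\in\cM).
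\]
By density, the coefficients $(x,y)\mapsto\langle x\eta y,\eta\rangle$ of $\cH(\sigma)$ are therefore pointwise limits of coefficients of a multiple of $\cH(\chi)$. Now apply (\ref{dirichlet}).
\end{proof}

\subsection{The class $\mathcal C$ and Gaussian representations}\label{gauss}

\begin{Def}\label{class}\upshape
A countable group $\Lambda$ is in $\mathcal C$ if it has an orthogonal representation $\rho$ and a $1$-cocycle $c$ into $\rho$ such that
\begin{itemize}
\item[(a)] some tensor power of $\rho$ is weakly contained in the regular representation;
\item[(b)] $\sum_{\gamma\in\Lambda}\exp(-s\|c(\gamma)\|^2)<\infty$ for some $s>0$.
\end{itemize}
\end{Def}

Recall that a representation with a total set of vectors whose diagonal coefficients are square summable is contained in a multiple of the regular representation. The following examples are classical.

\begin{Pro}
Every discrete subgroup $\Lambda$ of $\mathrm{PU}(d,1)$ is in $\mathcal C$.
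\end{Pro}
\begin{proof}
On the unit ball of $\mathbb C^d$, the invariant distance $\delta$ is given by
\[
\cosh^2\delta(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)} .
\]
Put $F(z):=\bigoplus_{k\geq1}k^{-1/2}z^{\otimes k}$. Then $\mathrm{Re}\langle F(z),F(w)\rangle=-\log|1-\langle z,w\rangle|$, and so $\|F(z)-F(w)\|^2=2\log\cosh\delta(z,w)$. Hence $\Lambda$ acts by affine isometries on the closed real span of the vectors $F(z)$, with
\[
c(\gamma)=F(\gamma0),\qquad\rho(\gamma)F(z)=F(\gamma z)-F(\gamma0).
\]
Discreteness implies that the number of $\gamma$ with $\delta(\gamma0,0)\leq R$ grows at most exponentially in $R$. This gives (b).

For fixed $z,w$, the coefficient of $\rho(\gamma)$ at $F(z),F(w)$ is $O(|\gamma z-\gamma0|)$, and
\[
|\gamma z-\gamma0|^2\leq2|1-\langle\gamma z,\gamma0\rangle|\leq\frac{2\cosh\delta(z,0)}{\cosh\delta(\gamma0,0)} .
\]
So these coefficients all lie in $\ell^{2p}(\Lambda)$ for one large $p$, and $\rho^{\otimes p}$ satisfies (a).
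\end{proof}

From now on $\Gamma=\Gamma_1\times\cdots\times\Gamma_m$ with $\Gamma_i\in\mathcal C$, and $(\rho_i,c_i)$ is as in the definition. Let $\lambda_i$ be the regular representation of $\Gamma_i$. We replace $\rho_i$ by an infinite multiple of $\rho_i\oplus\lambda_i$, with $c_i$ taking values in the first copy. Conditions (a) and (b) are unaffected. We regard representations of $\Gamma_i$ as representations of $\Gamma$, complexify when needed, and put
\[
\rho_J:=\bigotimes_{i\in J}\rho_i,\qquad\lambda_J:=\bigotimes_{i\in J}\lambda_i\qquad(J\subset I).
\]
By Lemma \ref{bimod}(i), $\cH(\lambda_J)$ is the $L^2$-space of
\begin{equation}\label{basic}
(B\ot\ell^\infty(\Gamma_J))\rtimes\Gamma\simeq\langle\cM,B\rtimes\Gamma_{I\setminus J}\rangle\simeq(B\rtimes\Gamma_{I\setminus J})\ot\B(\ell^2(\Gamma_J)).
\end{equation}

\begin{Lem}\label{gap}
Suppose that $\cH(\lambda_J)$ has no almost $G$-central vectors. Then there are a finite set $S\subset G$ and $C>0$ such that, for every representation $\chi$ of $\Gamma$,
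\[
\|\xi\|^2\leq C\sum_{g\in S}\|g\xi-\xi g\|^2\qquad(\xi\in\cH(\rho_J\otimes\chi)).
\]
\end{Lem}
\begin{proof}
Otherwise, taking a direct sum, we find $\chi$ such that $\cH(\rho_J\otimes\chi)$ has almost $G$-central vectors. Repeated use of Lemma \ref{bimod}(ii) gives such vectors in $\cH(\rho_J^{\otimes2^l})$ for every $l\geq1$. For large $l$, the representation $\rho_J^{\otimes 2^l}$ is weakly contained in $\lambda_J$. This contradicts Lemma \ref{bimod}(iii).
\end{proof}

Let $\Gamma_i\curvearrowright\Omega_i$ be the Gaussian action of $\rho_i$ (see \cite{PS12,Si11}), and let $\kappa_i$ be its Koopman representation on $K_i:=L^2(\Omega_i)$. The algebra $L^\infty(\Omega_i)$ is generated by unitaries $\omega(\xi)$, indexed by the real Hilbert space of $\rho_i$, with
\[
\omega(\xi+\xi')=\omega(\xi)\omega(\xi'),\qquad\textstyle\int\omega(\xi)=e^{-\|\xi\|^2},\qquad\kappa_i(\gamma)\omega(\xi)=\omega(\rho_i(\gamma)\xi).
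\]
Put $\Omega:=\prod_i\Omega_i$, $K:=L^2(\Omega)$ and $\kappa:=\bigotimes_i\kappa_i$. For $s=(s_i)\in[0,\infty)^m$, define a representation of $\Gamma$ on $K$ by
\[
\sigma_s(\gamma):=w_s(\gamma)\kappa(\gamma),\qquad w_s(\gamma):=\prod_i\omega(\sqrt{s_i}\,c_i(\gamma_i)).
\]
It depends strongly continuously on $s$, and $\sigma_0=\kappa$.

\begin{Lem}\label{gaussian}
\begin{itemize}
\item[\rm (i)] Write $\kappa=\bigoplus_{J\subset I}\kappa_J^0$, where $\kappa^0_J$ acts on $\bigotimes_{i\in J}(K_i\ominus\mathbb C)$. Then $\kappa_J^0$ is contained in $\rho_J\otimes\chi$ for some $\chi$.
\item[\rm (ii)] We have $\bar\sigma_s\simeq\sigma_s$ and $\sigma_s\otimes\sigma_{s'}\simeq\sigma_{s+s'}$.
\item[\rm (iii)] There is $s_*>0$ such that, whenever $s_i\geq s_*$, the representation $\sigma_s$ is contained in $\rho_i\otimes\chi$ for some $\chi$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) The representation on $K_i\ominus\mathbb C$ is the sum of the positive symmetric powers of $\rho_i$.

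(ii) Conjugation changes $c_i$ into $-c_i$, and the symmetry $\xi\mapsto-\xi$ changes it back. A rotation of $\rho_i\oplus\rho_i$ sends $(\sqrt{s_i}\,c_i,\sqrt{s_i'}\,c_i)$ to $(\sqrt{s_i+s_i'}\,c_i,0)$. The additional copy of $\rho_i$ is absorbed by infinite multiplicity.

(iii) The diagonal coefficient of the $i$-th tensor component of $\sigma_s$ at $\omega(\xi)$ is
\[
\exp\big(-\|\sqrt{s_i}\,c_i(\gamma)+\rho_i(\gamma)\xi-\xi\|^2\big)\leq\exp\big(4\|\xi\|^2-s_i\|c_i(\gamma)\|^2/2\big).
\]
By (b), this is square summable on $\Gamma_i$ for large $s_i$, with a threshold independent of $\xi$. So that component is contained in a multiple of $\lambda_i$, hence in $\rho_i$.
\end{proof}

\subsection{Ultrapowers of $L^p$-spaces}\label{ultra}

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a semifinite algebra $\cN$, let $L^p(\cN)_{\mathcal U}$ be the Banach space ultrapower. Bounded sequences in $\cN$ act on it on both sides. Products, adjoints and trace preserving conditional expectations are defined coordinatewise.

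We use Raynaud's theorem \cite{Ra02}. It provides a von Neumann algebra $\cP$, containing $\cN$ as a unital $C^*$-subalgebra, and isometric identifications
\[
L^p(\cN)_{\mathcal U}=L^p(\cP)\qquad(1\leq p<\infty)
\]
with the Haagerup $L^p$-spaces of $\cP$. These identifications preserve positive cones, adjoints, products and the actions of $\cN$. In particular, square roots of positive elements can be computed coordinatewise. The algebra $\cP$ is in general not semifinite.

\section{Commuting groups of unitaries in crossed products}

This section is devoted to Theorem \ref{D}. We first study eigenvectors of commuting Markov operators, and then use them to double the parameter of the Gaussian deformation.

\subsection{Positive eigenvectors}

In this subsection $\cN$ is any semifinite von Neumann algebra, and all measures are finitely supported symmetric probability measures on its unitary group.

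\begin{Lem}\label{eigen}
Let $\mu_1,\mu_2$ have commuting supports and satisfy $\mu_j(1)\geq1/2$. Put $T_j:=T_{\mu_j}$ on $L^2(\cN)$, and assume that $r:=\|T_1T_2\|>0$. Then there are a positive unit vector $\zeta\in L^2(\cN)_{\mathcal U}$ and $r_1,r_2\in(0,1]$ such that $T_j\zeta=r_j\zeta$ and $r_1r_2=r$.
\end{Lem}
\begin{proof}
The positive operator $T:=T_1T_2$ preserves the positive cone. So $\langle T\xi,\xi\rangle\leq\langle T|\xi|,|\xi|\rangle$ for self-adjoint $\xi$, and $r$ is the supremum of $\langle T\xi,\xi\rangle$ over positive unit vectors. A maximizing sequence defines a positive unit vector $\zeta_0\in L^2(\cN)_{\mathcal U}$ with $T\zeta_0=r\zeta_0$.

Let $r_1\geq r$ be the largest point in the support of the spectral measure of $T_1$ at $\zeta_0$. The positive unit vectors $\zeta_l:=T_1^l\zeta_0/\|T_1^l\zeta_0\|$ satisfy $T\zeta_l=r\zeta_l$ and $\|T_1\zeta_l-r_1\zeta_l\|\to0$. Choosing a suitable coordinate of each $\zeta_l$, we obtain a positive unit vector $\zeta$ with $T\zeta=r\zeta$ and $T_1\zeta=r_1\zeta$. Put $r_2:=r/r_1$.
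\end{proof}

The next lemma is the key observation. It is evident when $\zeta$ commutes with the support of $\mu$, which fails if $r<1$.

\begin{Lem}\label{PF}
Let $\zeta\in L^2(\cN)_{\mathcal U}$ be a positive unit vector with $T_\mu\zeta=r\zeta$ and $r>0$. If $x\in\cN$ commutes with the support of $\mu$, then
\[
T_\mu(\zeta^{1/2}x\zeta^{1/2})=r\,\zeta^{1/2}x\zeta^{1/2}.
\]
\end{Lem}
\begin{proof}
We work in the algebra $\cP$ of Subsection \ref{ultra}. For $g$ in the support of $\mu$ we have $\mu(g)g^*\zeta g\leq r\zeta$. Since $\mu$ is symmetric, the support projection $e$ of $\zeta$ commutes with every such $g$. Replacing $\cP,g,x$ by $e\cP e,ge,exe$, we may assume that the state $\varphi:=\langle\,\cdot\,\zeta,\zeta\rangle$ is faithful. The map $y\mapsto\zeta^{1/2}y\zeta^{1/2}$ from $\cP$ to $L^2(\cP)$ is then injective with dense range.

The same inequality gives $k_g\in\cP$ with $k_g\zeta^{1/2}=(\mu(g)/r)^{1/2}\zeta^{1/2}g$. Put $\Psi(y):=\sum_gk_g^*yk_g$, so that
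\begin{equation}\label{doob}
\zeta^{1/2}\Psi(y)\zeta^{1/2}=r^{-1}T_\mu(\zeta^{1/2}y\zeta^{1/2})\qquad(y\in\cP).
\end{equation}
Taking $y=1$ shows that $\Psi$ is unital. Pairing (\ref{doob}) with $\zeta$ shows that $\varphi\circ\Psi=\varphi$.

By the mean ergodic theorem \cite{KN79}, the fixed points of $\Psi$ form a von Neumann subalgebra. Moreover, the Ces\`aro means of the powers of $\Psi$ converge pointwise $\sigma$-weakly to the $\varphi$-preserving conditional expectation $E$ onto this subalgebra. By Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}, $E$ commutes with the modular group of $\varphi$. Its Jones projection $f$ on $L^2(\cP)$ therefore satisfies both
\[
f(y\zeta)=E(y)\zeta\qquad\text{and}\qquad f(\zeta^{1/2}y\zeta^{1/2})=\zeta^{1/2}E(y)\zeta^{1/2};
\]
see \cite[Section 2]{JX03}.

Since $x$ commutes with the support of $\mu$, we have $T_\mu(x\zeta)=r\,x\zeta$. By (\ref{doob}), the functional $y\mapsto\langle\zeta^{1/2}y\zeta^{1/2},x\zeta\rangle$ is invariant under $\Psi$, hence under $E$. By density, $f(x\zeta)=x\zeta$. Thus $E(x)=x$, so $\Psi(x)=x$, and (\ref{doob}) gives the result.
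\end{proof}

\subsection{Doubling the parameter}\label{doubling}

Let $\cM,G_1,G_2$ be as in Theorem \ref{D}, and put $G:=G_1G_2$. For $j=1,2$, define
\[
\cF_j:=\{J\subset I\mid\cH(\lambda_J)\text{ has almost $G_j$-central vectors}\}.
\]
Each $\cF_j$ contains $\emptyset$. It is closed under taking subsets, by Lemma \ref{bimod}(ii) and Fell's absorption principle. Throughout this subsection we assume:
\begin{itemize}
\item[(H1)] no $\cH(\lambda_i)$, $i\in I$, has almost $G$-central vectors;
\item[(H2)] $J_1\cup J_2\neq I$ for all $J_1\in\cF_1$ and $J_2\in\cF_2$.
\end{itemize}
By Lemma \ref{gap}, there are finite symmetric sets $S_j\subset G_j$ containing $1$, and $C>0$, such that for every $\chi$,
\begin{align}
\|\xi\|^2&\leq C\sum_{g\in S_1\cup S_2}\|g\xi-\xi g\|^2&&(\xi\in\cH(\rho_i\otimes\chi),\ i\in I),\label{g1}\\
\|\xi\|^2&\leq C\sum_{g\in S_j}\|g\xi-\xi g\|^2&&(\xi\in\cH(\rho_J\otimes\chi),\ J\notin\cF_j).\label{g2}
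\end{align}
Both inequalities pass to subbimodules, direct sums and ultrapowers. Fix a symmetric probability measure $\mu_j$ with support $S_j$ and $\mu_j(1)\geq1/2$. Put $T_j:=T_{\mu_j}$ and
\[
r(s):=\|T_1T_2\|_{\B(\cH(\sigma_s))}\qquad(s\in[0,\infty)^m).
\]
We denote the standard basis of $\mathbb R^m$ by $e_1,\dots,e_m$.

\begin{Pro}\label{main}
There is $\varepsilon_0>0$ such that, whenever $r(s)\geq1-\varepsilon_0^2$, we have
\[
r(s+s_ie_i)\geq r(s)\qquad\text{for some }i\in I .
\]
\end{Pro}

We fix $s$ and introduce the algebras used in the proof. Put $t:=s/2$, $\sigma:=\sigma_t$, and
\[
\tilde\cM:=(B\ot L^\infty(\Omega))\rtimes\Gamma,\qquad\cN:=\cM\ot\B(K)\subset\tilde\cN:=\tilde\cM\ot\B(K).
\]
Let $\alpha_i$ be the trace preserving automorphism of $\tilde\cN$ that fixes $B$, $L^\infty(\Omega)$ and $\B(K)$, and sends $u_\gamma$ to $w_{t_ie_i}(\gamma)u_\gamma$. Put $\alpha:=\alpha_1\cdots\alpha_m$. We compare two embeddings of $\cM$:
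\[
\pi:=\Delta_\sigma\colon\cM\to\cN,\qquad\pi_0\colon\cM\to\alpha(\cN),\quad\pi_0(x):=\alpha(x\otimes1).
\]
By Lemmas \ref{bimod}(i) and \ref{gaussian}(ii), $L^2(\cN)$ with the actions given by $\pi$ is $\cH(\sigma_s)$.

Let $D_i$ be the conditional expectation on $\tilde\cN$ given by integration over $\Omega_i$. Then $E:=D_1\cdots D_m$ is the expectation onto $\cN$. Put
\[
E_i:=\alpha D_i\alpha^{-1}=\alpha_iD_i\alpha_i^{-1},\qquad P_J:=\prod_{i\in J}(1-E_i)\prod_{i\notin J}E_i .
\]
The $E_i$ are commuting trace preserving conditional expectations. The $P_J$ are $\alpha(\cN)$-bimodular maps with completely bounded norm at most $2^{|J|}$, and $P_\emptyset$ is the expectation onto $\alpha(\cN)$. On $L^2(\tilde\cN)$, the $P_J$ are mutually orthogonal projections with sum $1$.

\begin{Lem}\label{facts}
\begin{itemize}
\item[\rm (i)] For the actions given by $\pi$, the range of $1-E$ in $L^2(\tilde\cN)$ satisfies {\rm(\ref{g1})}. For the actions given by $\pi_0$, the range of $P_J$ satisfies {\rm(\ref{g1})} if $J\neq\emptyset$, and {\rm(\ref{g2})} if $J\notin\cF_j$.
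\item[\rm (ii)] There is a left $\cN$-linear isometry $U\colon L^2(\cN)\to L^2(\tilde\cN)$ with $U(\xi\pi(x))=U(\xi)\pi_0(x)$ for all $x\in\cM$.
\item[\rm (iii)] Let $\ell\geq1$, and let $\nu_j$ be the $\ell$-th convolution power of $\mu_j$. For all $z\in L^4(\tilde\cN)$ and $i\in I$,
\[
\sum_{g,h}\nu_1(g)\nu_2(h)\|E_i(z^*\pi(gh)z)\|_2^2\leq r(s+s_ie_i)^\ell\,\|z\|_4^4 .
\]
\end{itemize}
\end{Lem}
\begin{proof}
(i) By Lemma \ref{bimod}(i), the first bimodule is $\bigoplus_{J\neq\emptyset}\cH(\kappa_J^0\otimes\sigma\otimes\bar\sigma)$. Applying $\alpha^{-1}$ shows that the range of $P_J$ is a multiple of $\cH(\kappa_J^0)$. Now use Lemma \ref{gaussian}(i).

(ii) For $\xi\in L^2(\cM)$, $k\in K$ and $f\in L^\infty(\Omega)$, put
\[
U(\xi\otimes|k\rangle\langle f|):=\xi\bar f\otimes|k\rangle\langle1| .
\]
This is isometric, because the expectation onto $\cM$ sends a function on $\Omega$ to its integral. It is left $\cN$-linear and commutes with the right action of $B$. In $\tilde\cM$ we have $\overline{\sigma(\gamma)^*f}=u_\gamma^*w_t(\gamma)\bar fu_\gamma$. Hence
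\[
U\big((\xi\otimes|k\rangle\langle f|)\pi(u_\gamma)\big)
=U\big(\xi u_\gamma\otimes|k\rangle\langle\sigma(\gamma)^*f|\big)
=\xi\bar f\,w_t(\gamma)u_\gamma\otimes|k\rangle\langle1| .
\]
This is the required identity for $x=u_\gamma$, and the general case follows by normality.

(iii) Let $\iota\colon\tilde\cN\to D_i(\tilde\cN)\ot\B(K_i)$ be the embedding into the basic construction. It sends $f\in L^\infty(\Omega_i)$ to $1\otimes f$ and $u_\gamma$ to $u_\gamma\otimes\kappa_i(\gamma)$. It sends each element $x$ of $B$, $\B(K)$ or $L^\infty(\Omega_l)$, $l\neq i$, to $x\otimes1$. Let $q:=1\otimes|1\rangle\langle1|$ be the Jones projection, and put $\Theta:=\iota\alpha_i^{-1}$. Then $\|q\Theta(y)q\|_2=\|E_i(y)\|_2$ for $y\in\tilde\cN$. Moreover
\[
\Theta\pi=\Delta_{\sigma\otimes\sigma'},\qquad\text{where }\ \sigma'(\gamma):=\omega(-\sqrt{t_i}\,c_i(\gamma_i))\kappa_i(\gamma).
\]
With the actions given by $\Theta\pi$, Lemmas \ref{bimod}(i) and \ref{gaussian}(ii) identify $L^2(D_i(\tilde\cN)\ot\B(K_i))$ with
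\[
\cH\Big(\bigotimes_{l\neq i}\kappa_l\otimes\sigma\otimes\bar\sigma\otimes\sigma'\otimes\bar\sigma'\Big)\simeq\cH(\sigma_{s+s_ie_i}).
\]
By density we may assume that $z\in\tilde\cN\cap L^2(\tilde\cN)$. The vector $\xi:=\Theta(z)q\Theta(z)^*$ of this bimodule satisfies
\[
\langle g\xi g^*,\xi\rangle=\|E_i(z^*\pi(g)z)\|_2^2\qquad(g\in G).
\]
In particular $\|\xi\|^2\leq\|z\|_4^4$. The left-hand side of (iii) equals $\langle(T_1T_2)^\ell\xi,\xi\rangle$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that $r:=r(s)\geq1-\varepsilon^2$, with $0<\varepsilon<1$. We work in the ultrapowers $L^p(\tilde\cN)_{\mathcal U}$, and by an operator we mean a bounded sequence in $\tilde\cN$.

For a finite family $a=(a_w)$ of vectors, put $\|a\|_2^2:=\sum_w\|a_w\|_2^2$. Operators and the maps $P_J$ act on families entrywise. If $k=(k_g)$ is a column of operators, then $ka$ is the family $(k_ga_w)_{g,w}$. We write $a\approx b$ if $\|a-b\|_2\leq C'\varepsilon$, where $C'$ depends only on $m,C,\mu_1,\mu_2$. In particular $C'$ will not depend on $s$, nor on the integer $\ell$ below.

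Apply Lemma \ref{eigen} to the images of $\mu_1,\mu_2$ under $\pi$. We get a positive unit vector $\zeta\in L^2(\cN)_{\mathcal U}$ with $T_j\zeta=r_j\zeta$ and $r_1r_2=r$. Since $r_j\geq1-\varepsilon^2$, formula (\ref{dirichlet}) gives $\pi(g)\zeta\approx\zeta\pi(g)$ for $g\in S:=S_1\cup S_2$.

\medskip\noindent
{\bf Step 1: an approximate intertwiner from $\pi_0$ to $\pi$.}
Put $\eta:=U\zeta$. By Lemma \ref{facts}(ii),
\[
E(\eta\eta^*)=\zeta^2,\qquad\pi(g)\eta\approx\eta\pi_0(g)\quad(g\in S).
\]
Take the polar decomposition $\eta=V|\eta|=|\eta^*|V$ coordinatewise. By (\ref{ineq}), for $g\in S$ we have $\pi(g)|\eta^*|\approx|\eta^*|\pi(g)$ and $\pi_0(g)|\eta|\approx|\eta|\pi_0(g)$. Lemma \ref{facts}(i) then gives
\[
|\eta^*|\approx E(|\eta^*|),\qquad|\eta|\approx\beta:=P_\emptyset(|\eta|).
\]
With $y:=|\eta^*|$, we have $\zeta^2-E(y)^2=E((y-E(y))^2)$. So $\|\zeta-E(y)\|_2\leq\|y-E(y)\|_2$ by (\ref{ineq}), and hence $\zeta\approx|\eta^*|$. It follows that
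\begin{equation}\label{V}
\zeta V\approx\eta\approx V\beta,\qquad V^*\zeta V\approx\beta,\qquad\zeta VV^*\approx\zeta\approx VV^*\zeta .
\end{equation}
For $g\in S$ we also have $\zeta\pi(g)V\approx\pi(g)\eta\approx\eta\pi_0(g)\approx\zeta V\pi_0(g)$. That is,
\begin{equation}\label{d}
\zeta d_g\approx0,\qquad\text{where }\ d_g:=\pi(g)V-V\pi_0(g).
\end{equation}

\medskip\noindent
{\bf Step 2: families of long words.}
Fix $\ell\geq1$, and let $\nu_j$ be the $\ell$-th convolution power of $\mu_j$. Consider the column
\[
b^j:=\big((\nu_j(g)/r_j^\ell)^{1/2}\zeta^{1/2}\pi(g)\big)_g
\]
with entries in $L^4(\cN)_{\mathcal U}$. It satisfies $(b^j)^*b^j=r_j^{-\ell}T_j^\ell\zeta=\zeta$. Its coordinatewise polar decomposition therefore gives a column of operators $k^j$, of norm at most $1$, with $b^j=k^j\zeta^{1/2}$. Put $a^j:=k^j\zeta$ and $a:=k^1k^2\zeta$. Explicitly,
\[
a^j_g=\Big(\frac{\nu_j(g)}{r_j^\ell}\Big)^{1/2}\zeta^{1/2}\pi(g)\zeta^{1/2},\qquad
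a_{g,h}=\Big(\frac{\nu_1(g)\nu_2(h)}{r^\ell}\Big)^{1/2}\zeta^{1/2}\pi(gh)\zeta^{1/2}.
\]
Let $a'$ be any of the families $a^1,a^2,a$. The eigenvalue equations give $\sum_wa'_w(a'_w)^*=\sum_w(a'_w)^*a'_w=\zeta^2$. Hence, for every operator $x$,
\begin{equation}\label{bal}
\|xa'\|_2=\|x\zeta\|_2,\qquad\|a'x\|_2=\|\zeta x\|_2 .
\end{equation}
The first identity also holds when $x$ is a column.

\medskip\noindent
{\bf Step 3: location of $a^1$ and $a^2$.}
Let $\{j,j'\}=\{1,2\}$. By Lemma \ref{PF}, every entry of $a^j$ is an eigenvector of $T_{j'}$ with eigenvalue $r_{j'}$. So (\ref{dirichlet}) gives $\pi(g)a^j\approx a^j\pi(g)$ for $g\in S_{j'}$, uniformly in $\ell$. For such $g$,
\[
\pi_0(g)V^*a^jV-V^*a^jV\pi_0(g)=V^*\big(\pi(g)a^j-a^j\pi(g)\big)V-d_{g^{-1}}^*a^jV+V^*a^jd_g\approx0,
\]
by (\ref{d}) and (\ref{bal}). Put $Q_j:=\sum_{J\in\cF_{j'}}P_J$. Lemma \ref{facts}(i) now gives $V^*a^jV\approx Q_j(V^*a^jV)$.

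Define $\hat k^j:=Q_j(V^*k^jV)$, a column of operators of norm at most $3^m$. By (\ref{V}) we have $V^*a^jV\approx V^*k^jV\beta$. Since $\beta\in L^2(\alpha(\cN))_{\mathcal U}$ and $Q_j$ is $\alpha(\cN)$-bimodular, we obtain
\begin{equation}\label{hat}
V^*k^j\zeta V\approx\hat k^j\beta\approx\hat k^jV^*\zeta V .
\end{equation}
Multiplying on the right by $V^*$ and using (\ref{V}), we get $(V^*k^j-\hat k^jV^*)\zeta\approx0$.

\medskip\noindent
{\bf Step 4: location of $a$.}
The last estimate and (\ref{bal}) give $(V^*k^1-\hat k^1V^*)a^2\approx0$. Together with (\ref{hat}), this yields
\[
V^*aV=V^*k^1a^2V\approx\hat k^1V^*a^2V\approx\hat k^1\hat k^2\beta .
\]
Each entry of the last family is a sum of terms $P_{J_2}(x)P_{J_1}(y)\beta$ with $J_1\in\cF_1$ and $J_2\in\cF_2$. By (H2), there is $i\notin J_1\cup J_2$. All three factors of such a term are fixed by the conditional expectation $E_i$, and hence so is their product. It follows that $P_I(\hat k^1\hat k^2\beta)=0$, so that $P_I(V^*aV)\approx0$.

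On the other hand $\|a\|_2=1$, and $VV^*aVV^*\approx a$ by (\ref{V}) and (\ref{bal}). We also have $1-P_I\leq\sum_iE_i$ on $L^2(\tilde\cN)$. Therefore, if $\varepsilon$ is at most some constant $\varepsilon_0$ depending only on $m,C,\mu_1,\mu_2$, then
\[
\sum_{i\in I}\|E_i(V^*aV)\|_2^2\geq\frac12 .
\]
Apply Lemma \ref{facts}(iii) coordinatewise to $z:=\zeta^{1/2}V$, which satisfies $\|z\|_4\leq1$. We get
\[
\tfrac12\,r(s)^\ell\leq\sum_{i\in I}r(s+s_ie_i)^\ell .
\]
This holds for every $\ell$. Taking $\ell$-th roots and letting $\ell\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

By (\ref{basic}), and since the families $\cF_j$ are closed under taking subsets, it suffices to find $J_j\in\cF_j$ with $J_1\cup J_2=I$. Indeed, we may then take $J_1$ and $J_2$ disjoint and put $I_j:=I\setminus J_j$. We argue by induction on $m$, for all $B$ at once. The case $m=0$ is trivial.

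\medskip\noindent
{\bf Case 1: some $\cH(\lambda_i)$ has almost $G$-central vectors.}
Then $G$ has a central state on
\[
(B\ot\ell^\infty(\Gamma_i))\rtimes\Gamma=B_1\rtimes\Gamma_{I\setminus\{i\}},\qquad B_1:=(B\ot\ell^\infty(\Gamma_i))\rtimes\Gamma_i .
\]
The algebra $B_1$ is semifinite, and $\Gamma_{I\setminus\{i\}}$ preserves its trace. By induction, there are $J_1,J_2$ with union $I\setminus\{i\}$ such that $G_j$ has a central state on
\[
(B_1\ot\ell^\infty(\Gamma_{J_j}))\rtimes\Gamma_{I\setminus\{i\}}=(B\ot\ell^\infty(\Gamma_{J_j\cup\{i\}}))\rtimes\Gamma .
\]
Thus $J_j\cup\{i\}\in\cF_j$, as required.

\medskip\noindent
{\bf Case 2: condition (H1) holds.}
Suppose that the conclusion fails. Then (H2) also holds, and Subsection \ref{doubling} applies. Note that $1-T_1T_2\geq1-T_j$ for $j=1,2$. By (\ref{dirichlet}), (\ref{g1}) and Lemma \ref{gaussian}(iii), there is $\theta>0$ such that
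\begin{equation}\label{end}
r(s)\leq1-\theta\qquad\text{whenever }\max_is_i\geq s_* .
\end{equation}

Choose $0<\varepsilon\leq\varepsilon_0$ with $\varepsilon^2<\theta$. Since $\cM$ has a $G$-central state, there is a unit vector $\xi\in L^2(\cM)$ with $\langle T_1T_2\xi,\xi\rangle>1-\varepsilon^2$. The vector $\xi\otimes1\in\cH(\sigma_0)$ satisfies the same inequality. By (\ref{Delta}), $\Delta_{\sigma_s}(x)$ is strongly continuous in $s$ for each $x\in\cM$. Hence $r(s)>1-\varepsilon^2$ for some $s$ whose coordinates are all positive.

By Proposition \ref{main}, we can double one coordinate of $s$ without decreasing $r(s)$, and we can repeat this indefinitely. After finitely many steps some coordinate exceeds $s_*$, contradicting (\ref{end}). \qed

\section{Factorization results for amenable domination}

\subsection{Proof of Theorem \ref{A}}

It suffices to treat $n=2$. The general case follows by applying that case to $N_1$ and $N_2\ot\cdots\ot N_n$, and then using induction. By Lemma \ref{perm}(iv) and the compatibility of $\sim$ with tensor products, we may assume that $N_1$ and $N_2$ are $\rm II_1$ factors.

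The action on $A$ extends canonically to a trace preserving action on $c(A)$, and $c(A)\rtimes\Gamma_J\simeq c(A\rtimes\Gamma_J)$ for every $J\subset I$ (see \cite[Chapters X and XII]{Ta03}). By Lemma \ref{perm}(iii),
\[
c(A)\rtimes\Gamma_J\sim A\rtimes\Gamma_J\qquad(J\subset I).
\]
Lemma \ref{dilation} therefore gives a Hilbert space $H$ and maps
\[
N_1\ot N_2\xrightarrow{\ \pi\ }\cM:=B\rtimes\Gamma\xrightarrow{\ \Phi\ }N_1\ot N_2,\qquad B:=c(A)\ot\B(H),
\]
where $\pi$ is a unital $*$-homomorphism, $\Phi$ is ucp, and $\Phi\pi=\id$. Put $G_j:=\pi(\mathcal U(N_j))$. The range of $\pi$ lies in the multiplicative domain of $\Phi$. So if $\tau$ is the trace of $N_1\ot N_2$, then $\tau\circ\Phi$ is a $G_1G_2$-central state on $\cM$.

By Theorem \ref{D}, there are a partition $I=I_1\sqcup I_2$ and $G_j$-central states $\psi_j$ on $\cM_j:=\langle\cM,B\rtimes\Gamma_{I_j}\rangle$. The state $\psi_j\circ\pi$ on $N_j$ is tracial, so it is the unique trace $\tau$. For $y\in(\cM_j)_+$, the functional $x\mapsto\psi_j(y\pi(x))$ on $N_j$ is positive and dominated by $\|y\|\tau$. As in \cite{Co76}, the formula
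\[
\tau(\Phi_j(y)x)=\psi_j(y\pi(x))\qquad(y\in\cM_j,\ x\in N_j)
\]
then defines a ucp map $\Phi_j\colon\cM_j\to N_j$ with $\Phi_j\pi=\id$ on $N_j$. By (\ref{basic}),
\[
N_j\lesssim B\rtimes\Gamma_{I_j}\sim A\rtimes\Gamma_{I_j}.
\]

Finally, if $A$ is amenable and $I_j=\emptyset$, then $N_j\lesssim A\lesssim\mathbb C$, so $N_j$ is amenable. This proves the last assertion. \qed

\begin{Rem}\label{normal}\upshape
In Lemma \ref{perm}(i), (iii) and (iv), the first map of each factorization can be taken normal. In Lemma \ref{dilation}, $\pi$ is normal when $u$ is. Hence Theorem \ref{A} and Corollary \ref{B} remain true if $u$ is required to be normal in the definition of $\lesssim$.
\end{Rem}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{B}]
The first statement is Theorem \ref{A} with $A=\mathbb C$, its converse being clear.

For the second statement, suppose that the two tensor products are equivalent. Applying Theorem \ref{A} in both directions gives $m=n$, and all parts of both partitions are singletons. So there are permutations $p,q$ with $L\Lambda_j\lesssim L\Gamma_{p(j)}$ and $L\Gamma_i\lesssim L\Lambda_{q(i)}$. Since $qp$ has finite order, the chain
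\[
L\Lambda_j\lesssim L\Gamma_{p(j)}\lesssim L\Lambda_{qp(j)}\lesssim\cdots
\]
returns to $L\Lambda_j$. Thus $L\Lambda_j\sim L\Gamma_{p(j)}$. The converse holds because $\sim$ is compatible with tensor products.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\mathcal D'$ be the class of algebras dominated by $A\rtimes\Gamma$ for some action of $\Gamma$ on an amenable algebra $A$. If $\Lambda\leq\Gamma$ acts on an amenable algebra, the crossed product is a corner of the crossed product of the induced action of $\Gamma$. So it belongs to $\mathcal D'$.

By Lemma \ref{perm}, $\mathcal D'$ is closed under all the listed operations. For increasing unions we also use that $\prod_k(A_k\rtimes\Gamma)=(\prod_kA_k)\rtimes\Gamma$, and that $\prod_kA_k$ is amenable when every $A_k$ is. Hence $\mathcal D\subset\mathcal D'$, and the first statement follows from Theorem \ref{A}.

For the remaining statements take $\Gamma=\F_2$. Every countable free group is a subgroup of $\F_2$, and interpolated free group factors are amplifications of free group factors. So the factors in question belong to $\mathcal D$. Two commuting subfactors of a $\rm II_1$ factor generate their tensor product, which is a subalgebra with expectation. One of them must therefore be amenable.
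\end{proof}

\begin{Rem}\upshape
Two natural extensions are not covered by this argument. The cocycles $c_i$ are essential to it, so we do not know whether Theorem \ref{A} holds for all hyperbolic groups. Complete positivity is used in Lemma \ref{dilation} to obtain groups that commute exactly. We do not know whether the first statement of Corollary \ref{B} holds when the maps in the factorization are only completely bounded.
\end{Rem}

\end{document}
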